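\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{Maximum Electron Spin Polarization Deliverable by a Schottky Contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest electron density spin polarization that a
ferromagnetic contact of given spin selectivity can deliver, with a voltage
$V$, to a detector a distance $L$ inside a nondegenerate semiconductor.
Within nonlinear drift-diffusion theory, the maximum is taken over all doping
profiles, barrier heights, interface resistances, gate potentials, and device
shapes. It is explicit up to one scalar equation and is attained by a planar,
partially depleted, donor-doped layer. The solution covers all parameters
except selectivities above $\sqrt3/2$ combined with $eV<kT\ln2$. The maximum
does not depend on the barrier height, and no structure can outperform the
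spin drift length of a uniform field $V/L$.
\end{abstract}

\pacs{72.25.Dc, 72.25.Hg, 73.30.+y}
\maketitle

A semiconductor spin device must carry polarized electrons from a magnetic
electrode to the place where they are used. In a spin-LED that place is a
quantum well, and the emitted light measures the polarization of the electron
density there. Once the materials are chosen, the designer still controls the
doping profile, the effective Schottky barrier, the interface resistance, and
the shape of the device. It is natural to ask how much polarization this
freedom can provide, and which structure provides it.

Theory has approached the question by solving particular structures. For
uniform conductors, the conductivity mismatch \cite{schmidt} can be overcome
by a spin-selective interface resistance \cite{rashba,smithsilver,fert}.
Albrecht and Smith solved the spin transport equations in the parabolic
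depletion region of a Schottky contact \cite{as1,as2}. They concluded that
depletion is harmful, that the effective barrier should stay below about
0.2~eV, and that the doping profile is a critical design variable. Drift in a
uniform field lengthens the spin decay length and improves injection
\cite{aronov,yuflatte}. Osipov and Bratkovsky derived the nonlinear law of a
$\delta$-doped contact and found that a uniform, lightly doped semiconductor
is favorable \cite{osipov}. Doping steps and field gradients were then shown
to enhance or suppress spin transport strongly
\cite{pershin,shen,csontos}. To our knowledge, neither the best profile nor a
sharp limit valid for all profiles has been obtained.

Here we solve this design problem. We construct a planar structure whose
charge, spin, and Poisson equations are satisfied exactly, without a
depletion or neutrality approximation. We then prove that no other structure,
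planar or not, delivers more polarization. The proof uses the calibration
method of the calculus of variations, and combines the Dirichlet principle
with a weighted energy estimate of Agmon's type \cite{agmon}. Potential
shaping has been studied in a related spirit for Brownian escape times
\cite{chupeau}.

Consider a bounded semiconductor region of any shape. Its surface consists of
the ferromagnetic contact, the detector, and insulating walls, which may carry
gates. Every path in the semiconductor from contact to detector has length at
least $L$. As in Ref.~\cite{as1}, the thin tunneling layer is counted as part
of the contact, and the density of electrons with spin
$\eta=\uparrow,\downarrow$ is $n_\eta=\frac12n_ie^{e\phi/kT}u_\eta$. Here
$u_\eta=e^{\mu_\eta/kT}$, and the electrochemical potentials $\mu_\eta$ are
measured from the Fermi level of the ferromagnet. Let
$u=(u_\uparrow+u_\downarrow)/2$ and $f=(u_\uparrow-u_\downarrow)/2$, so that
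the density polarization is $P=f/u$. We measure lengths in units of the spin
diffusion length $\Lambda$ and put $\ell=L/\Lambda$ and $v=eV/kT$. The particle
fluxes $\mathbf J=\mathbf J_\uparrow+\mathbf J_\downarrow$ and
$\mathbf J_-=\mathbf J_\uparrow-\mathbf J_\downarrow$ obey
\begin{equation}
\begin{aligned}
\mathbf J&=-a\nabla u, & \nabla\cdot\mathbf J&=0,\\
\mathbf J_-&=-a\nabla f, & \nabla\cdot\mathbf J_-&=-af,
\end{aligned}\label{dd}
\end{equation}
where $a=(D/\Lambda)n_ie^{e\phi/kT}$ and $D$ is the diffusion constant.
Doping, gates, and space charge enter only through $a(\mathbf r)$. We allow
$a$ to be any positive function, so every self-consistent solution of
Poisson's equation is included \cite{lambda}. We consider the injection
regime, in which $f>0$ and both spin species flow in through the contact.

At each point of the contact, the inward fluxes are
\begin{equation}
J_\eta=G_\eta(1-u_\eta),\qquad
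\frac{G_\uparrow}{G_\downarrow}\le\frac{1+\gamma}{1-\gamma},\label{law}
\end{equation}
where $0<\gamma<1$ is the spin selectivity. The nonnegative conductances
$G_\eta$ may depend on position and bias. The emission contact of
Ref.~\cite{osipov} has $G_{\uparrow,\downarrow}=g(1\pm\gamma)/2$. The ohmic
interface resistances of Refs.~\cite{smithsilver,as1} also satisfy
Eq.~(\ref{law}) \cite{ohmic}. The inequality in Eq.~(\ref{law}) can be
rearranged as $(1-u)(\gamma J-J_-)\ge f(J-\gamma J_-)$. Wherever $J>0$, the
injected current polarization $\Pi=J_-/J$ is therefore below $\gamma$, and
\begin{equation}
1-u\ge fS(\Pi),\qquad
S(\Pi)=\frac{1-\gamma\Pi}{\gamma-\Pi}=\gamma+\frac{s^2}{\gamma-\Pi},
\label{contact}
\end{equation}
with $s=\sqrt{1-\gamma^2}$.

At each point of the detector, the outward fluxes and $u$ satisfy
\begin{equation}
J\ge0,\qquad J_-\ge PJ,\qquad u\ge e^{-v}.\label{det}
\end{equation}
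The second condition says that the detector is not a source of polarization.
It is an equality if electrons of both spins are collected at the same rate,
and a strict inequality if there is additional spin relaxation. In a planar
sample it holds at any plane where $P$ is not increasing with depth. The third
condition says that the quasi-Fermi level has dropped by at most $eV$,
including the drop at the contact. The figure of merit is the polarization
$\langle P\rangle=\int PJ/\int J$ averaged over the collected electrons. In a
planar structure this is simply $P$ at the detector.

The result is expressed through a parameter $t$, with $0<t<\gamma$, which will
be the optimal injected current polarization. Define
\begin{equation}
\begin{gathered}
\Delta_0=\frac1{1+tS(t)},\qquad
\kappa_0=\frac{st\sqrt{\Delta_0}}{\gamma-t},\\
2\beta=\kappa_0+\frac{1-\Delta_0}{\kappa_0},
\end{gathered}\label{par}
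\end{equation}
and, with $b^2=\beta^2-1$ of either sign,
\begin{equation}
y(x)=\cosh bx+(\kappa_0-\beta)\frac{\sinh bx}{b},\quad
\kappa=\beta+\frac{y'}{y}.\label{y}
\end{equation}
Choose $t$ so that $y$ and $\kappa$ are positive on $0\le x\le\ell$ and
\begin{equation}
y(\ell)^2=\Delta_0e^{v}.\label{root}
\end{equation}
We show below that this is always possible. Write $h=\kappa(\ell)$.

\emph{Suppose that $e^v\ge2(1-s)$, which is true at every voltage if
$\gamma\le\sqrt3/2$ and for every $\gamma$ if $eV\ge kT\ln2$. Then every
structure described by Eqs.~(\ref{dd})--(\ref{det}) obeys}
\begin{equation}
\langle P\rangle\le P_{\max}=\frac{h(\gamma-t)}{s}\,e^{v/2-\beta\ell}.
\label{main}
\end{equation}
\emph{Equality is attained by an emission contact on a planar layer with
potential $\phi(x)=\phi(0)+(2kT/e)\ln y(x)$.}

We first construct the planar structure. Equations (\ref{par}) and (\ref{y})
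give
\begin{equation}
\kappa'=-\Delta,\qquad
\Delta\equiv\kappa^2-2\beta\kappa+1=\Delta_0/y^2>0.\label{ric}
\end{equation}
Thus $\kappa$ decreases from $\kappa_0<2\beta$ to $h$, and Eq.~(\ref{root})
says that $\Delta(\ell)=e^{-v}$. As $t\to\gamma$, we have $\kappa_0\to\infty$
and $\Delta_0\to0$. Then $\kappa$ stays above the larger root of the quadratic
$\Delta$, and $\Delta(\ell)\le\Delta_0\to0$. As $t\to0$, we have
$\kappa_0\to0$ with $\beta$ finite, so $\kappa$ reaches zero before $x=\ell$.
Lowering $t$ from $\gamma$, we therefore meet a first value at which $h=0$ and
$\Delta(\ell)=1$. By continuity, $\Delta(\ell)$ has passed through $e^{-v}$ on
the way, which gives the required $t$.

Now set
\begin{equation}
\begin{aligned}
u_*&=1-h(2\beta-\kappa), & \Pi_*&=(t/\kappa_0)\,\kappa y\,e^{-\beta x},\\
f_*&=h\Delta\Pi_*/\kappa, & a_*&=J/(h\Delta).
\end{aligned}\label{opt}
\end{equation}
Using Eq.~(\ref{ric}), one finds
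\begin{equation}
u_*'=-h\Delta,\qquad f_*'=-\kappa f_*,\qquad \Pi_*'=-\Pi_*/\kappa.
\label{der}
\end{equation}
Hence Eq.~(\ref{dd}) holds with $J_-=J\Pi_*$, and $a_*\propto y^2$ gives the
stated potential. Both spin densities are positive, since
$u_*-f_*/\Pi_*=1-h/\kappa\ge0$. At the detector $u_*=e^{-v}$ and
$f_*/u_*=\Pi_*=P_{\max}$, so Eq.~(\ref{det}) holds. At the contact, put
$f_0=f_*(0)$ and $q=h\kappa_0/t$. Equation (\ref{par}) gives
\begin{equation}
\begin{gathered}
1-u_*(0)=f_0S(t),\qquad s^2f_0=q(\gamma-t)^2,\\
\gamma(f_0+q)=2\beta h.
\end{gathered}\label{ids}
\end{equation}
An emission contact supplies $J=g(1-u-\gamma f)$ and
$J_-=g[\gamma(1-u)-f]$. By Eq.~(\ref{ids}), these are the required fluxes when
$g=J/[q(\gamma-t)]$. The structure thus delivers $P_{\max}$.

To prove the upper bound we need an exponent $0<m\le1$ such that, with
$p=1+m$ and $\sigma=p\kappa/2-\beta$,
\begin{equation}
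m\Delta-\sigma^2=m-\left[\beta-\tfrac12(1-m)\kappa\right]^2\ge0
\label{pos}
\end{equation}
on $0\le x\le\ell$. For $\beta\le1$ we take $m=1$. For $\beta>1$, let $c<1$
and $1/c$ be the roots of $\Delta$, and take $m=c^2$. The voltage condition
ensures that $\kappa_0>1/c$ \cite{branch}, so $1/c<\kappa<2\beta$ throughout.
On this interval the bracket in Eq.~(\ref{pos}) falls linearly from $c$ to
$\beta c^2>0$, which proves the inequality. In this case also
$\sigma=\frac p2(\kappa-1/c)>0$.

Take now an arbitrary structure. Let $x(\mathbf r)$ be the distance from the
contact within the semiconductor, cut off at $\ell$. Then $x=0$ on the
contact, $x=\ell$ on the detector, and $|\nabla x|\le1$. Evaluate the functions
of the planar structure at $x(\mathbf r)$ and define
\begin{equation}
\begin{gathered}
\xi=\frac f{f_*},\qquad \psi=\frac{2h\sigma}p\,\xi^{p/2},\qquad
B=\frac{h\kappa}{\Pi_*}\,\xi^m,\\
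\mathbf X=\Big[u-1-\frac{2\beta h(1-m)}p-2\psi\Big]\mathbf J+B\,\mathbf J_-.
\end{gathered}\label{X}
\end{equation}
We examine $\mathbf X$ in the bulk, at the contact, and at the detector.

In the bulk, put $\mathbf z=\nabla\ln\xi$. Equations (\ref{ric}) and
(\ref{der}) give $Bf=h^2\Delta\xi^p$ and
\begin{align*}
\nabla\ln f&=\mathbf z-\kappa\nabla x,\\
\nabla\ln B&=m\mathbf z+(2\beta-\kappa)\nabla x,\\
\nabla\psi&=h\xi^{p/2}(\sigma\mathbf z-\Delta\nabla x).
\end{align*}
By Eq.~(\ref{dd}), the first term of $\mathbf X$ has divergence
$a|\nabla\psi|^2-a|\nabla(u-\psi)|^2$. The second has divergence
$-aBf(\nabla\ln B\cdot\nabla\ln f+1)$, which equals
\[
-ah^2\Delta\xi^p\left[m|\mathbf z|^2-2\sigma\,\mathbf z\cdot\nabla x
+(\Delta-1)|\nabla x|^2+1\right].
\]
The terms in $\mathbf z\cdot\nabla x$ cancel in the sum, leaving
\begin{multline}
-\frac{\nabla\cdot\mathbf X}a=|\nabla(u-\psi)|^2
+h^2\xi^p\big[(m\Delta-\sigma^2)|\mathbf z|^2\\
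+\Delta\,(1-|\nabla x|^2)\big]\ge0.\label{div}
\end{multline}
No flux of $\mathbf X$ crosses the walls. Its outflow through the detector is
therefore at most its inflow through the contact.

At the contact the inflow is $-WJ$, where
\[
W=1-u-q\Pi\xi^m+2qt\,\xi^{p/2}+\frac{2\beta h}p\left(1-m-2\xi^{p/2}\right).
\]
Points with $J=0$ carry no flux of either spin and can be ignored. Elsewhere,
Eqs.~(\ref{contact}) and (\ref{ids}) give
\begin{align*}
1-u-q\Pi\xi^m&\ge\gamma f_0\xi-\gamma q\xi^m\\
&\quad+q\Big[\frac{(\gamma-t)^2}{\gamma-\Pi}\,\xi+(\gamma-\Pi)\xi^m\Big].
\end{align*}
The last bracket is at least $2(\gamma-t)\xi^{p/2}$. Substituting
$2\beta h=\gamma(f_0+q)$, we obtain
\begin{multline}
W\ge\frac{2\gamma f_0}p\Big[\frac p2\,\xi+\frac{1-m}2-\xi^{p/2}\Big]\\
+\gamma q\Big[\frac{2m}p\,\xi^{p/2}+\frac{1-m}p-\xi^m\Big].\label{W}
\end{multline}
Because $0<m\le1$, each bracket is a weighted arithmetic mean minus the
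corresponding geometric mean. Hence $W\ge0$, and the inflow is not positive.

At the detector, put $r=P/P_{\max}$ and $\rho=ue^v\ge1$, so that $\xi=r\rho$.
By Eq.~(\ref{det}) the outflow is at least $\Gamma J$, where
\[
\Gamma=\Delta\rho-1-\frac{2\beta h(1-m)}p
-\frac{4h\sigma}p(r\rho)^{p/2}+h^2r^p\rho^m
\]
and $\Delta$ and $\sigma$ are taken at $x=\ell$. With
$Y=hr^{p/2}\rho^{(m-1)/2}$, we have
$\partial\Gamma/\partial\rho=\Delta-2\sigma Y+mY^2$, which is nonnegative by
Eq.~(\ref{pos}). It is therefore enough to consider $\rho=1$, where
\[
\Gamma=h^2-\frac{4\beta h}p-\frac{4h\sigma}p\,r^{p/2}+h^2r^p.
\]
This function of $r$ is convex. For $m=1$ it is a quadratic, and for $m<1$ we
have $\sigma>0$ and $1<p<2$. It vanishes at $r=1$ with slope $2\beta h$, so
$\Gamma\ge2\beta h(r-1)$. Combining the three steps gives
$\int(r-1)J\le0$ over the detector, which is Eq.~(\ref{main}).

For $\beta\ne1$ the inequality in Eq.~(\ref{pos}) is strict, so equality in
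Eq.~(\ref{main}) forces $\mathbf z=0$. A planar layer then has $f\propto f_*$,
and Eq.~(\ref{dd}) gives $a\propto a_*$. The optimal planar potential is thus
unique up to a constant.

A weaker but simpler bound holds with no restriction on $\gamma$ or $v$. For
any $m>0$, the divergence of $e^{2\sqrt m\,x}f^m\mathbf J_-$ is
\[
-ae^{2\sqrt m\,x}f^{m-1}\left[m|\nabla f|^2
+2\sqrt m\,f\,\nabla x\cdot\nabla f+f^2\right]\le0.
\]
Where spin enters at the contact, $S(\Pi)>1/\gamma$, so Eq.~(\ref{contact})
gives $f<\gamma$ and $f^mJ_-\le\gamma^{1+m}J$. At the detector,
$f^mJ_-\ge e^{-mv}P^{1+m}J$. By convexity,
$(\langle P\rangle/\gamma)^{1+m}\le e^{mv-2\sqrt m\,\ell}$. Optimizing over $m$
yields
\begin{equation}
\langle P\rangle\le\gamma e^{-L/L_d},\qquad
\frac L{L_d}=\sqrt{\ell^2+\frac{v^2}4}-\frac v2.\label{simple}
\end{equation}
Here $L_d$ is precisely the downstream spin diffusion length of
Ref.~\cite{yuflatte} in the uniform field $V/L$. Built-in fields and field
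gradients can lengthen the decay locally \cite{csontos}, but they cannot
improve on $L_d$ over the whole device. Equivalently, delivering a polarization
$P$ requires
\begin{equation}
eV\ge kT\left[\frac{(L/\Lambda)^2}{\ln(\gamma/P)}-\ln\frac\gamma P\right].
\end{equation}
The exponent in Eq.~(\ref{simple}) is sharp. At fixed $t$ with $\beta>1$ and
$\kappa_0>1/c$, Eqs.~(\ref{root}) and (\ref{main}) give $v=2b\ell+O(1)$ and
$\ln P_{\max}=-L/L_d+O(1)$ as $\ell\to\infty$.

We turn to the design that reaches the limit. The electron density is
$n=\Lambda a_*u_*/D$. The potential satisfies $\phi''=-(2kT/e)\Delta$, so
Poisson's equation with permittivity $\epsilon$ gives the doping profile
\begin{equation}
N_d(x)=\frac{J\Lambda}D\,\frac{u_*y^2}{h\Delta_0}
+\frac{2\epsilon kT}{e^2\Lambda^2}\,\frac{\Delta_0}{y^2}.\label{dope}
\end{equation}
The first term is $n(x)$ and the second is a positive space charge. The
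optimum therefore needs only donors, and it is partially depleted all the way
to the detector. Let $E_b$ be the conduction band edge just beyond the
tunneling layer, measured from the Fermi level of the ferromagnet. Then
$n(0)=N_ce^{-E_b/kT}u_*(0)$, where $N_c$ is the effective density of states,
and
\begin{equation}
J=(D/\Lambda)\,h\Delta_0\,N_ce^{-E_b/kT}.\label{cur}
\end{equation}
The barrier sets the current, but it does not appear in $P_{\max}$. The loss of
polarization with barrier height found in Ref.~\cite{as1} occurs at fixed
doping and fixed interface resistance. It disappears when both are matched to
the current.

As an example we use the parameters of Ref.~\cite{as1}: $\gamma=1/3$,
$\Lambda=1~\mu$m, a mobility of 5000~cm$^2$/Vs, and $T=300$~K. For
$L=1~\mu$m, the choice $t=0.3$ gives $\Delta_0=0.110$, $\kappa_0=2.81$,
$\beta=1.565$, $y(\ell)=3.39$, and $h=2.77$. Hence $P_{\max}=0.21$ at
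$V=0.12$~V. Take the GaAs values $\epsilon=12.9\epsilon_0$ and
$N_c=4.7\times10^{17}$~cm$^{-3}$, and a current density of 10~A/cm$^2$. The
design then has $E_b=0.21$~eV and an interface resistance
$kT/e^2g=2.2\times10^{-3}~\Omega\,$cm$^2$, close to the values recommended in
Ref.~\cite{as1}. Its doping is far lower, falling from $2.4\times10^{13}$ to
$1.8\times10^{13}$~cm$^{-3}$ across the layer. At 1~kA/cm$^2$ it is about
$2\times10^{15}$~cm$^{-3}$. The profile is nearly flat in this drift-dominated
example, so the lightly doped uniform channel of Refs.~\cite{yuflatte,osipov}
is close to the optimal shape.

At low bias the optimum is far from uniform. For $\gamma\ll1$,
Eq.~(\ref{par}) reduces to $\Delta_0=1-t/\gamma=1/4\beta^2$ and
$\kappa_0=2\beta-1/2\beta$. For $v\ll1$ we also have $h\simeq v/2\beta$.
Writing $\beta=\cos\theta$, we find
$n\propto y^2\propto\sin^2(2\theta+x\sin\theta)$ and
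\begin{equation}
P_{\max}\simeq\frac{\gamma v\,e^{-\ell\cos\theta}}{8\cos^3\theta},\qquad
\ell=\frac{\pi-3\theta}{\sin\theta}.\label{low}
\end{equation}
For $\theta<\pi/4$, that is $L>1.11\Lambda$, the density rises away from the
contact before falling toward the detector. The optimal structure then has a
depletion barrier of height $2kT\ln(1/\sin2\theta)$. For comparison, a uniform
channel has $f=P\cosh(\ell-x)$ in this limit, and needs
\[
v=P\left[\frac{\ell\sinh\ell}\Pi+\frac{\cosh\ell}{\gamma-\Pi}\right].
\]
With the best interface resistance, it delivers
$\gamma v/(\sqrt{\ell\sinh\ell}+\sqrt{\cosh\ell})^2$. Equation (\ref{low})
exceeds this by 13\% at $\ell=\pi$, and by a factor asymptotic to $\ell/16$ for
long channels. A suitably graded depletion region is therefore better than
none.

In summary, Eq.~(\ref{main}) gives the maximum spin polarization that can be
delivered over a given distance with a given voltage, and
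Eqs.~(\ref{dope}) and (\ref{cur}) specify a device that attains it with an
emission contact. For ohmic interface resistances the same expression is an
upper bound. Shaping or gating the device cannot improve on the planar
optimum. When $e^v<2(1-s)$, the planar structure still exists and
Eq.~(\ref{simple}) still holds, but we have not proved that the structure is
optimal. The results assume Boltzmann statistics, collinear spins, a
spin-independent mobility obeying the Einstein relation, and no recombination
before the detector. Within this description, a higher polarization at the
same distance and voltage requires a more selective contact or a longer spin
diffusion length.

\begin{thebibliography}{99}
\bibitem{lambda} The upper bounds also allow $D$, $n_i$, and the spin lifetime
to vary with position, provided $\Lambda$ denotes the largest local spin
diffusion length. Faster relaxation only makes the divergences used in the
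proofs more negative. The structure that attains the bound has uniform
material parameters.
\bibitem{ohmic} For an ohmic interface $J_\eta\propto w_\eta/R_\eta$, with
$w_\eta=-\mu_\eta/kT$. Thus
$G_\eta\propto R_\eta^{-1}w_\eta/(1-e^{-w_\eta})$. The function $w/(1-e^{-w})$
is increasing and $w_\uparrow<w_\downarrow$, so
$G_\uparrow/G_\downarrow\le R_\downarrow/R_\uparrow$. Equation (\ref{law})
follows with $\gamma=(R_\downarrow-R_\uparrow)/(R_\downarrow+R_\uparrow)$. A
spin-independent drop $w_0\ge0$ in series multiplies $G_\eta$ by
$1-w_0/w_\eta$ and preserves the inequality. In a planar electrode with
conductivities $\sigma_\eta$ and spin diffusion length $\Lambda_c$, spin
accumulation is included by replacing $R_\eta$ with
$R_\eta+\Lambda_c/\sigma_\eta$. The reference level is then the
conductivity-weighted electrochemical potential at depth $\Lambda_c$.
\bibitem{branch} Since $\Delta_0>0$, the only alternative is $\kappa_0<c<1$.
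Then $\Delta_0=(1-\kappa_0)^2-2(\beta-1)\kappa_0$ gives
$\kappa_0+\sqrt{\Delta_0}<1$, or $1+st/(\gamma-t)<\sqrt{1+tS(t)}$. Squaring
gives $2s+ts^2/(\gamma-t)<1-\gamma t$, that is, $tS(t)<1-2s$. Also
$\Delta(\ell)>\Delta_0$, because $h<\kappa_0<c$. Hence
$e^v<1+tS(t)<2(1-s)$, contrary to the assumption.
\end{thebibliography}

\end{document}
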